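\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\zet{\mathbb Z}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\loc{\mathrm{loc}}
\def\N{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.} }

\title{Jacobians of Sobolev $W^{2,q}$ homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Jacobian of a $W^{2,q}$ homeomorphism in $\rn$ cannot change sign if $q>\min\{2,\frac12[n/2]\}$, and that it can for every $q\geq1$ below this exponent. In particular, for $n\geq 6$ some $W^{2,1}$ homeomorphisms cannot be approximated by diffeomorphisms. We also show that the Jacobian of a homeomorphism with $BV$ gradient cannot vanish almost everywhere.
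\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sign of the Jacobian of homeomorphisms with integrable second derivatives. The question comes from Nonlinear Elasticity. There a deformation $f$ of a body $\Omega\subset\rn$ should be injective, and its orientation is prescribed by the condition $J_f=\det Df>0$ a.e., see \cite{B}. For a diffeomorphism the sign of $J_f$ is constant and equals the topological degree. Haj{\l}asz asked in 2001 whether this persists for Sobolev homeomorphisms. A homeomorphism whose Jacobian takes both signs is not a limit of diffeomorphisms, so the question is tied to the Ball--Evans approximation problem.

We first recall what is known for $W^{1,p}$. Hencl and Mal\'y \cite{HM} proved that a sense-preserving homeomorphism has $J_f\geq0$ a.e. if $n\leq3$ or $p>[n/2]$. See Goldstein and Haj{\l}asz \cite{GH} for partial results when $p=[n/2]$ and Petr \cite{P} for $BV$. For $n\geq4$ the sign can change, as shown by Hencl and Vejnar \cite{HV} for $p=1$ and by Campbell, Hencl and Tengvall \cite{CHT} for $p<[n/2]$. Campbell, D'Onofrio and Hencl \cite{CDH} found a sense-preserving example with $J_f<0$ a.e. for $n=4$ and $p<\frac32$. For every $p<n$ one can also have $J_f=0$ a.e., see Hencl \cite{H1}. On the other hand, approximation by diffeomorphisms is always possible in the plane \cite{IKO,HP}, and it has recently been announced for $n=3$ \cite{OA}.

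Models with interfacial energy contain the term $\int|D^2f|^q$, see \cite{T,BCO}, and lead to $W^{2,q}$ homeomorphisms. The study of their approximation was begun, in the plane, by Campbell and Hencl \cite{CH}. In the survey \cite{H2} Hencl asks whether the Jacobian of a $W^{2,q}$ homeomorphism can change sign when $n\geq6$ and $1\leq q\leq\frac12[n/2]$ (Open problem 12), and whether it can vanish a.e. (Open problem 13). The bound $\frac12[n/2]$ is the limit of the linking argument of \cite{HM}. To our knowledge neither an example nor a positive result was known in this range.

It turns out that the critical exponent does not grow with the dimension. It is
$$
q_n=\min\Bigl\{2,\frac12\Bigl[\frac n2\Bigr]\Bigr\},
$$
so that $q_6=q_7=\frac32$ and $q_n=2$ for all $n\geq8$.

\begin{thm}\label{rigid}
Let $n\geq2$, $q\geq1$, let $\Omega\subset\rn$ be a domain and let $f\in W^{2,q}_{\loc}(\Omega,\rn)$ be a homeomorphism. If $q>q_n$, or if $n\leq5$, then either $J_f\geq0$ a.e. or $J_f\leq0$ a.e.
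\end{thm}

\begin{thm}\label{change}
Let $n\geq6$ and $1\leq q<q_n$. There is a homeomorphism $f\in W^{2,q}((-1,1)^n,\rn)$ such that both $\{J_f>0\}$ and $\{J_f<0\}$ have positive measure. No sequence of diffeomorphisms converges to $f$ in $W^{2,q}$, or even in $W^{1,1}_{\loc}$.
\end{thm}

Thus the second order Ball--Evans problem \cite[Open problem 6]{H2} has a negative answer for these $n$ and $q$. The exponent $\frac12[n/2]$ does govern the relation between the Jacobian and the degree. In particular, for $2<q<\frac12[n/2]$ the sign of $J_f$ is constant, but it may be the wrong one.

\begin{thm}\label{negative}
Let $n\geq6$ and $1\leq q<\frac12[n/2]$. There is a sense-preserving homeomorphism $f\in W^{2,q}((-1,1)^n,\rn)$ with $J_f<0$ a.e.
\end{thm}

Our last result answers Open problem 13 in full, including its version for $BV$ gradients.

\begin{thm}\label{zero}
Let $n\geq2$ and let $f\in W^{1,1}_{\loc}(\Omega,\rn)$ be a homeomorphism with $Df\in BV_{\loc}$. Then $\{J_f\neq0\}$ has positive measure in every nonempty open subset of $\Omega$.
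\end{thm}

The starting point of our construction is the treatment of vertices in \cite[Lemma 4.1]{CH}. There a planar map is radially squeezed and rebuilt in a disc of radius $R$, and this costs only $CR$ in $W^{2,1}$. The same scaling shows that a map can be rebuilt at scale $\lambda$ along any set of codimension two at the cost $C\lambda^{2-q}$. We use this on the hyperplane where the sign changes. We cut it into cells and rebuild the map along their boundaries. For $q>2$ such modifications are no longer cheap, and Theorem \ref{rigid} shows that nothing can replace them.

Away from the hyperplane we use an idea of \cite{HV,CHT}: a skeleton of dimension $[n/2]-1$ projects injectively in a generic direction, so on it a reflection agrees with a shear. Our estimates of the squeezing maps are in the spirit of the thickening and shrinking of Bousquet, Ponce and Van Schaftingen \cite{BPV}.

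We do not decide whether the sign can change at the single exponent $q=q_n$ when $n\geq6$.

\section{Preliminaries}

We write $m=[n/2]$. By a homeomorphism we mean a continuous injective map of an open subset of $\rn$ into $\rn$. The constant $C$ may change from line to line.

\subsection{Lines and planes}
A \emph{line} is always parallel to a coordinate axis, and Sobolev functions are taken to be absolutely continuous on a.e. line. If $q>2$, a $W^{1,q}$ function has a continuous representative on a.e. two-dimensional plane parallel to two given axes.

Let $0\leq v\in W^{1,q}$ and let $\sigma:\{v>0\}\to\{-1,1\}$ be measurable. Put $\sigma v=0$ on $\{v=0\}$. By the ACL characterization, $\sigma v\in W^{1,q}$ if and only if, for a.e. line $\ell$, $\sigma$ agrees a.e. on $\ell\cap\{v>0\}$ with a locally constant function. In that case we call $\sigma$ \emph{coherent with} $v$. The first formulation shows that coherence is preserved by $C^1$ changes of variables.

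We also recall that if a continuous function on an open rectangle takes both signs, then its zero set contains a nondegenerate continuum. Indeed, a zero-dimensional set does not separate a rectangle \cite[Chapter IV]{HW}.

\subsection{Three facts about Sobolev and $BV$ functions}
Bojarski, Haj{\l}asz and Strzelecki \cite{BHS} proved that a $W^{2,q}$ function agrees with a $C^1\cap W^{2,q}$ function outside a set of small $(1,q)$-capacity. We use this in the following form.

\begin{thm}\label{lusin}
Let $1<q<\infty$, $f\in W^{2,q}(\rn,\rn)$ and $\epsilon>0$. There are $g\in C^1\cap W^{2,q}_{\loc}$ and $u:\rn\to[0,1]$ with $\|1-u\|_{W^{1,q}}<\epsilon$ such that $f=g$ and $Df=Dg$ a.e. on $\{u>0\}$.
\end{thm}

\begin{thm}[De Pascale \cite{DP}]\label{sard}
Let $h$ be a real $C^1\cap W^{2,q}_{\loc}$ function on an open subset of $\er^2$, $q>2$. Then $h(\{Dh=0\})$ has measure zero. Hence $h$ is constant on each connected subset of $\{Dh=0\}$.
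\end{thm}

The next estimate for the maximal operator $\mathcal M$ and the Hausdorff content is well known. We recall its short proof.

\begin{lemma}\label{maximal}
If $v\in BV(\rn)$ and $s>0$, then $\mathcal H^{n-1}_\infty(\{\mathcal Mv>s\})\leq C|Dv|(\rn)/s$.
\end{lemma}

\begin{proof}
By the coarea formula there is $s'\in(\frac s4,\frac s2)$ such that $F=\{|v|>s'\}$ has perimeter at most $4|Dv|(\rn)/s$. Let the mean of $|v|$ over $B=B(x,r)$ exceed $s$. If $|F\cap B|\leq\frac12|B|$, the Poincar\'e inequality for $(|v|-s')^+$ gives $r^{n-1}\leq C|Dv|(B)/s$. Otherwise we enlarge $r$ until $|F\cap B|=\frac12|B|$, and the relative isoperimetric inequality gives $r^{n-1}\leq C|D\chi_F|(B)$. The Vitali covering lemma finishes the proof.
\end{proof}

\subsection{Semialgebraic maps}
We use $C^2$ cylindrical cell decompositions and the basic properties of dimension from \cite{vdD}. A semialgebraic $C^1$ map of rank at most $k$ has an image of dimension at most $k$. The $\lambda$-neighborhood of a bounded semialgebraic set of dimension less than $d$ in $\er^d$ has measure at most $C\lambda$ for $\lambda\leq1$, see \cite{W}.

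\begin{lemma}\label{cells}
Let $e:\er^d\to\er^d$ be semialgebraic and $C^2$, with $\rank De\leq k$ on a bounded open semialgebraic set $O$. Let $h>0$. There are finitely many disjoint open sets $O_l\subset O$ of diameter less than $h$, with union dense in $O$, and semialgebraic $C^2$ diffeomorphisms $\phi_l:(-1,1)^d\to O_l$ such that $e\circ\phi_l$ depends only on the first $k$ variables.
\end{lemma}

\begin{proof}
After removing a nowhere dense semialgebraic set we split $O$ into finitely many open pieces of diameter less than $h$. On each piece we may assume that $De$ has constant rank $k'\leq k$ and that a fixed minor of order $k'$ does not vanish. Up to permutations of coordinates, $\Phi=(e_1,\dots,e_{k'},x_{k'+1},\dots,x_d)$ is then a local diffeomorphism of the piece.

Take a cell decomposition adapted to the graph $\{(\Phi(x),x)\}$. Over each open cell of the first factor the graph consists of finitely many $C^2$ inverse branches $\psi$ of $\Phi$, and the images of all these branches are dense in the piece. The map $e\circ\psi$ has rank $k'$ and its first $k'$ components are the first $k'$ variables. So its derivatives in the other variables vanish. A bounded open cell is parametrized over $(-1,1)^d$ by a map whose $i$-th component depends only on the first $i$ variables. Composing $\psi$ with it we obtain $\phi_l$.
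\end{proof}

\section{Maps with vanishing Jacobian and proof of Theorem \ref{zero}}

\begin{proof}[Proof of Theorem \ref{zero}]
Suppose that $J_f=0$ a.e. in a ball, and let $k<n$ be the essential maximum of $\rank Df$ there. Choose in this ball a Lebesgue point $x_0$ of $Df$ with $\rank Df(x_0)=k$ and $|D^2f|(B(x_0,r))=O(r^n)$. After affine changes of variables, $x_0=0$ and $Df(0)$ is the projection $Lx=(x_1,\dots,x_k,0,\dots,0)$.

Put $f_r(x)=(f(rx)-c_r)/r$, where $c_r$ is the mean of $f$ over $B(0,3r)$. Fix $\chi\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$ and let $\phi_r=\chi(f_r-L)$. As $r\to0$, both $\|f_r-L\|_{W^{1,1}(B(0,3))}$ and $|D^2f_r|(B(0,3))$ tend to zero. Hence $|D^2\phi_r|(\rn)\to0$. By Lemma \ref{maximal}, for each fixed $s>0$ the sets $U_r=\{\mathcal M|D\phi_r|>s\}$ satisfy $\mathcal H^{n-1}_\infty(U_r)\to0$.

Outside $U_r$ the continuous map $\phi_r$ is $Cs$-Lipschitz. For a small fixed $s$ it therefore agrees there with a $\frac14$-Lipschitz map $\psi:\rn\to\rn$. Then $\Phi=\id+L\psi$ is a bi-Lipschitz homeomorphism of $\rn$, and $\Phi(B(0,2))$ contains a unit ball $B$. The first $k$ components of the Lipschitz map $h=(L+\psi)\circ\Phi^{-1}$ are $x_1,\dots,x_k$. On $B\setminus\Phi(U_r)$ we have $h=f_r\circ\Phi^{-1}$, and $\rank Dh\leq k$ a.e. on this set. It follows that $\partial_nh=0$ a.e. there.

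For small $r$ the projection of $\Phi(U_r)$ along $e_n$ has small measure. So the chords of $B$ parallel to $e_n$ which miss $\Phi(U_r)$ form a family of positive measure. The map $f_r\circ\Phi^{-1}$ is constant on almost every one of them, which contradicts injectivity.
\end{proof}

\section{Extension of the orientation and proof of Theorem \ref{rigid}}

For $q>2$ we extend $\sgn J_f$ successively to the sets where $Df$ has lower and lower rank. The point is that $Df$ is continuous on almost every plane.

\begin{proof}[Proof of Theorem \ref{rigid}]
\step{1}{The cases $2q>m$ and $n\leq5$}
Here we carry out the argument outlined in \cite{H2}. By \cite{HM} we may assume that $n\geq4$, and we may take $f$ sense-preserving. Let $x_0$ be a Lebesgue point of $Df$ and $|D^2f|^q$ with $J_f(x_0)<0$. For suitable constants $c_r$, the maps $f_r(x)=(f(x_0+rx)-c_r)/r$ converge in $W^{2,q}_{\loc}$ to the linear map $Df(x_0)$.

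Take two linked round spheres of dimensions $m$ and $n-1-m\leq m$. By Fubini's theorem, after a small translation of the spheres, a subsequence converges in $W^{2,q}$ on both of them. The convergence is uniform, because $2q>m$ or $m=2$. So for small $r$ the images of the link under $f_r$ and under $Df(x_0)$ have the same linking number. But $f_r$ preserves the linking number \cite{HM} and $Df(x_0)$ reverses it. Hence $J_f\geq0$ a.e.

\step{2}{The induction for $q>2$}
By Theorem \ref{zero} and connectedness it is enough to show that $J_f$ does not change sign on an open cube $Q\Subset\Omega$. The set $G_k=\{x\in Q:\rank Df(x)\geq k\}$ is relatively open on a.e. line. An \emph{orientation} of $G_k$ is a measurable function $\sigma:G_k\to\{-1,1\}$ which equals $\sgn J_f$ a.e. on $G_n$ and which, for a.e. line $\ell$, agrees a.e. on $\ell\cap G_k$ with a locally constant function. Clearly $G_n$ has an orientation. An orientation of $G_0=Q$ is constant a.e. So we fix $0\leq k<n$ and an orientation $\sigma$ of $G_{k+1}$, and we extend it to $G_k$.

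Apply Theorem \ref{lusin} to an extension of $f|_Q$ with $\epsilon=2^{-j}$ to get $g_j$ and $u_j$. On a.e. line, $u_j\to1$ uniformly and $Df=Dg_j$ on $\{u_j>0\}$. For each $g=g_j$ we cover $Q\cap\{\rank Dg\geq k\}$ by countably many balls $B\Subset Q$ such that, up to permutations of coordinates in the domain and in the target,
$$
\Phi=(g^1,\dots,g^k,x_{k+1},\dots,x_n)
$$
is a $C^1$ diffeomorphism near $\overline B$. Put $v=u_j\chi$, where $\chi\geq0$ is smooth and $\{\chi>0\}=B$. On a.e. line, $G_k$ is the union of the countably many sets $\{v>0\}$.

\step{3}{Extension in one chart}
Fix one such $v$. We have $g\circ\Phi^{-1}(\xi,\zeta)=(\xi,h(\xi,\zeta))$, where $\xi\in\er^k$, $\zeta\in\er^{n-k}$ and $h\in C^1\cap W^{2,q}$. Put $\tilde v=v\circ\Phi^{-1}$ and $\varrho=\tilde v|D_\zeta h|\in W^{1,q}$. On a.e. line, $\{\varrho\circ\Phi>0\}=\{v>0\}\cap G_{k+1}$. Thus $\sigma$ is coherent with $\varrho\circ\Phi$, and
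$$
w=(\sigma\circ\Phi^{-1})\varrho\in W^{1,q}.
$$

Let $i<n$. For a.e. plane $P$ parallel to $e_i$ and $e_n$, the functions $\tilde v$ and $w$ are continuous on $P$, $|w|=\tilde v|D_\zeta h|$ there, and $h|_P\in W^{2,q}$. Moreover, $f\circ\Phi^{-1}=(\xi,h)$ everywhere on the relatively open set $P\cap\{\tilde v>0\}$, so $(\xi,h)$ is injective on it. Call a nondegenerate segment \emph{vertical} if it is parallel to $e_n$ and lies in $\{\tilde v>0\}$. We claim that for a.e. $P$
\begin{enumerate}[(a)]
\item $w$ does not vanish identically on any vertical segment in $P$,
\item $w$ does not take both signs on any vertical segment in $P$.
\end{enumerate}

Claim (a) holds because otherwise $(\xi,h)$ would be constant on the segment. By continuity it is enough to prove (b) for segments in a.e. line parallel to $e_n$, and for this we may take $i=n-1$. If $k=n-1$, then $h$ is real and monotone on each vertical segment. Since $\sigma=\sgn J_f$ on $G_n$, we have $w=\pm\tilde v\,\partial_nh$ with a fixed sign, and (b) follows.

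If $k\leq n-2$, then $\xi$ is constant on $P$. Were (b) false, $w$ would take both signs on an open rectangle in $P\cap\{\tilde v>0\}$. It would then vanish on a nondegenerate continuum in this rectangle. On that continuum $D(h|_P)=0$, so $h$ is constant on it by Theorem \ref{sard}. This contradicts injectivity.

By (a) and (b), each vertical segment in $P$ carries a definite sign of $w$. By continuity, nearby vertical segments in $P$ carry the same sign. Therefore the measurable function
$$
\tilde\sigma(x)=\lim_{s\to0+}\sgn\int_{-s}^sw(x+re_n)\,dr
$$
agrees a.e. on $P\cap\{\tilde v>0\}$ with a locally constant function with values $\pm1$. This holds for each $i<n$ and a.e. $P$, so $\tilde\sigma$ is coherent with $\tilde v$. Hence $\sigma_v=\tilde\sigma\circ\Phi$ is coherent with $v$. By construction $\sigma_v=\sigma$ a.e. on $\{v>0\}\cap G_{k+1}$.

\step{4}{The extensions agree}
For two charts $v,v'$ the function $\beta=(\sigma_v-\sigma_{v'})\min\{v,v'\}$ belongs to $W^{1,q}$ and vanishes a.e. on $G_{k+1}$. Use the coordinates $\Phi$ of the first chart. On a.e. line parallel to $e_n$, the function $\beta\circ\Phi^{-1}$ is continuous and vanishes on $\{\varrho>0\}$. By (a) this set is dense in the part of the line where $\tilde v>0$. Thus $\beta=0$ a.e. The functions $\sigma_v$ therefore fit together to form an orientation of $G_k$.
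\end{proof}

\section{Squeezing onto the skeleton of a grid}

From now on $n\geq6$ and $1\leq q<m/2$. Maps and diffeomorphisms are of class $C^2$, and we often omit the symbol $\circ$. We write
$$
\mathcal D\Psi=|\Psi|^q+|D\Psi|^q+|D^2\Psi|^q,\qquad\|\Psi\|_X^q=\int_X\mathcal D\Psi .
$$
To a diffeomorphism $B$ of $\rn$ we attach the weight $\kappa_B$ given by
$$
\kappa_B(B(x))=\frac{1+|DB(x)|^{2q}+|D^2B(x)|^q}{|J_B(x)|}.
$$
The chain rule and a change of variables give
\begin{equation}\label{weight}
\|\Psi\circ B\|_X^q\leq C\int_{B(X)}\mathcal D\Psi\cdot\kappa_B,\qquad|B^{-1}(Y)|\leq\int_Y\kappa_B,
\end{equation}
\begin{equation}\label{product}
\kappa_{\tilde B\circ B}\leq C\,\kappa_{\tilde B}\cdot(\kappa_B\circ\tilde B^{-1}).
\end{equation}

A family of diffeomorphisms $B_\delta$, defined for small $\delta>0$ and equal to the identity outside a common compact set, is \emph{tame} if the maps $B_\delta^{-1}$ are uniformly Lipschitz and the weights $\kappa_{B_\delta}$ are uniformly bounded. It \emph{concentrates $X$ on $M$} if
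$$
\sup\{\kappa_{B_\delta}(x):x\in B_\delta(X)\setminus M\}\to0\quad\text{as }\delta\to0 .
$$
By \eqref{product}, compositions of tame families are tame.

Consider a grid of closed cubes of side $r$ and a number $0<s<\frac12$. We call a coordinate of a point (with respect to the axes of the grid) \emph{inner} if its distance from the corresponding grid hyperplanes exceeds $sr$. For a grid in $\rn$ let $\N_s$ be the set of points with at most $m-1$ inner coordinates. These closed sets decrease to the $(m-1)$-skeleton as $s\to0$.

\begin{lemma}\label{squeeze}
Let $(d,j)$ be $(n-1,1)$ or $(n,m)$. Let a grid of side $r\leq1$ in $\er^d$, a number $s$ and a compact set $W\subset\er^d$ be given. There are maps $\Sigma_\delta:\er^d\to\er^d$, semialgebraic and $C^2$ in $(\delta,x)\in[0,1]\times\er^d$, with the following properties. The constants depend only on $n$, $q$ and $s$.
\begin{enumerate}[(i)]
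\item $\Sigma_1=\id$ and $\Sigma_\delta$ is a diffeomorphism for $\delta>0$. Each $\Sigma_\delta$ maps every cube into itself and is the identity at distance at least $Cr$ from $W$. After rescaling to $r=1$, the first and second derivatives in $(\delta,x)$ are bounded by $C$.
\item If $j=1$, then on each cube meeting $W$ the $i$-th component of $\Sigma_0$ depends only on $x_i$, and it is constant where $x_i$ is inner.
\item If $j=m$, then $S_\delta=\Sigma_\delta^{-1}$ is tame and $\kappa_{S_\delta}\to0$ uniformly on $W\setminus\N_s$. For every cube $Q$ of the grid
\begin{equation}\label{percube}
\int_Q\bigl(|DS_\delta|^{2q}+r^q|D^2S_\delta|^q\bigr)\leq Cr^n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we assume $r=1$. Fix an even semialgebraic function $\phi:[-\frac12,\frac12]\to[0,1]$ which is nonincreasing on $[0,\frac12]$, equals $1$ on $[0,\frac12-s]$ and vanishes near $\frac12$. Let $I$ be a set of $j$ indices. Consider a column of the grid, that is, the product of a cube in the variables $x_I$ with the space of the remaining variables $\zeta$. Let $\xi\in[-\frac12,\frac12]^j$ be $x_I$ measured from the center of that cube. Choose a semialgebraic cut-off $\chi(\zeta)\in[0,1]$ with $C^2$ norm at most $C$, which equals $1$ on the cubes of the column that meet $W$ and vanishes at distance at least $1$ from them. With a large integer $\alpha$ put
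$$
\vartheta=\Bigl(1-\chi(\zeta)\prod_i\phi(\xi_i)\Bigr)^\alpha,\qquad\theta=\delta+(1-\delta)\vartheta,\qquad\Sigma^I_\delta(\xi,\zeta)=(\theta\xi,\zeta).
$$
These maps are the identity near the boundaries of the columns, so they fit together. Since $\xi\cdot\nabla_\xi\theta\geq0$, we get a diffeomorphism for $\delta>0$. Let $\Sigma_\delta$ be the composition of all the $\Sigma^I_\delta$ in a fixed order. Then (i) and (ii) are clear.

Let $j=m$. We have $|D\theta|\leq C\theta^{1-1/\alpha}$ and $|D^2\theta|\leq C\theta^{1-2/\alpha}$. The matrix $D\Sigma^I_\delta$ is the product of the diagonal matrix with $m$ entries $\theta$ and the others $1$, and of the matrix $\id+(\xi,0)\otimes\nabla\theta/\theta$. The latter has determinant in $[1,C\theta^{-1/\alpha}]$ and its inverse has norm at most $C\theta^{-1/\alpha}$. So $S=(\Sigma^I_\delta)^{-1}$ satisfies, at corresponding points,
$$
J_{\Sigma^I_\delta}\leq C\theta^{m-1/\alpha},\quad|DS|\leq C\theta^{-1-1/\alpha},\quad|D^2S|\leq C|DS|^3|D^2\Sigma^I_\delta|\leq C\theta^{-2-5/\alpha}.
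$$
Hence $\kappa_S\leq C\theta^{c}$ with $c=m-2q-(1+5q)/\alpha$, which is positive for large $\alpha$. By \eqref{product}, $\kappa_{S_\delta}\leq C$. This gives tameness and \eqref{percube}.

A point of $W\setminus\N_s$ has a set $I$ of $m$ inner coordinates. Every factor of $\Sigma_\delta$ keeps the point in its cube and moves its coordinates only towards the center. Thus $\theta=\delta$ when the factor $\Sigma^I_\delta$ is applied. By \eqref{product}, $\kappa_{S_\delta}\leq C\delta^c$ at this point.
\end{proof}

\section{The construction and proofs of Theorems \ref{change} and \ref{negative}}

We write $x=(x',t)=(y,z,t)$ with $y\in\er^{n-2}$. Let $e_z$ be the direction of the $z$-axis and $p(x)=(y,t)$. For a function $b$ on $\er^{n-1}$ we set
$$
V_b(x)=(y,\,b(y,t)+tz,\,t)=x+\bigl(b(p(x))-\omega(x)\bigr)e_z,\qquad\omega(x)=(1-t)z .
$$
The Jacobian of $V_b$ is $t$. Nevertheless, $V_b$ is close to the identity on any set where $\omega$ is close to $b\circ p$. Our aim is to insert $V_b$ into a composition at a place where almost everything has been squeezed into such a set.

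Near $t=0$ we need a further collapsing map. A pair $(E,M)$ is \emph{admissible} if $M\subset\rn$ is compact, $E(x',t)=(e_t(x'),t)$ is semialgebraic, and for some \emph{width} $\tau>0$
\begin{enumerate}[(E1)]
\item $e_t=e_0$ for $|t|\leq\tau$, and $e_t$ is a diffeomorphism of $\er^{n-1}$ for $|t|>\tau$,
\item $E$ is a $C^2_{\loc}$ limit of semialgebraic diffeomorphisms $E_\nu(x',t)=(e^\nu_t(x'),t)$ with $e^\nu_t=e^\nu_0$ for $|t|\leq\tau$,
\item $\rank De_0\leq m-2$ in a neighborhood of $\{x':(x',0)\in M\}$.
\end{enumerate}
Below, $X$ is a closed cube containing $M$, with sides parallel to the axes, and $X^+$ is the concentric cube whose side is longer by $2$.

The next lemma replaces $E$ by a map with small fibers. It is the only place where we need $q<2$.

\begin{lemma}[Approximation near the interface]\label{interface}
Let $q<2$, let $(E,M)$ be admissible, $G\in C^2(\rn,\rn)$ and $\eta>0$. There are an admissible pair $(E',M_1)$ of width $\tau'$ and a tame family $S_\delta$ concentrating $X$ on $M_1$ such that
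\begin{enumerate}[(i)]
\item $\|GE'S_\delta-GE\|_M<\eta$ and $|S_\delta-\id|<\eta$ for all $\delta$,
\item $|E'-E|<\eta$ on $X^+$, and $E'(x)=E'(\tilde x)$ implies $|x-\tilde x|<\eta$,
\item $p$ is injective on $E'(M_1)\cap\{|t|\leq\tau'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Collapsing the cells}
Put $k=m-2$. Choose a bounded open semialgebraic set $O\supset\{x':(x',0)\in M\}$ on which $\rank De_0\leq k$. Apply Lemma \ref{cells} to $e_0$ with $h=\eta/4$. The compact semialgebraic set $\Gamma=\partial O\cup\bigcup_l\partial O_l$ has dimension at most $n-2$. For a small $\lambda\in(0,\tau)$ let
$$
O^\lambda=\{x'\in O:\dist(x',\Gamma)\geq\lambda\}\subset\bigcup_lO_l .
$$
In the chart $\phi_l$ denote the first $k$ variables by $\zeta$ and the others by $\xi$. Choose a semialgebraic $\vartheta_l:(-1,1)^{n-1}\to[0,1]$ which is nondecreasing along rays in $\xi$, vanishes near $\phi_l^{-1}(O^\lambda)$ and equals $1$ outside a compact set. For $\mu\in[0,1]$ define $\Delta_\mu$ in this chart by
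$$
(\zeta,\xi)\mapsto\bigl(\zeta,(\mu+(1-\mu)\vartheta_l)\xi\bigr),
$$
and as the identity outside $\bigcup O_l$. It is a diffeomorphism for $\mu>0$. Moreover
\begin{equation}\label{free}
e_0\circ\Delta_\mu=e_0,\qquad|\Delta_\mu-\id|<h,\qquad\rank D\Delta_0\leq k\ \text{ on }O^\lambda .
\end{equation}

\step{2}{Squeezing along the boundaries of the cells}
Let $X'$ be the projection of $X^+$ to $\er^{n-1}$ and put
$$
W'=\{x'\in X':\dist(x',\er^{n-1}\setminus O^\lambda)\leq2\sqrt n\lambda\},\qquad W=W'\times[-\lambda,\lambda].
$$
We use Lemma \ref{squeeze} twice, with $s=\frac1{10}$. For $W'$ and the grid with vertices $\lambda(\zet+\frac12)^{n-1}$ it gives maps which we call $\Lambda_\mu$. For $W$ and the grid with vertices $\lambda\zet^{n-1}\times\lambda(\zet+\frac12)$ it gives $S_\delta$ and $\N_s$. For small $\lambda$ the family $S_\delta$ concentrates $X$ on
$$
M_1=\overline{X^+\setminus W}\cup(X^+\cap\N_s).
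$$

Let $\tau'=\lambda/4$. We claim that
\begin{equation}\label{rank}
\rank D(\Delta_0\Lambda_0)\leq k\ \text{ near }x'\qquad\text{if }(x',t)\in M_1\text{ and }|t|\leq\tau'.
\end{equation}
If $\dist(x',\er^{n-1}\setminus O^\lambda)\geq2\sqrt n\lambda$, then $\Lambda_0$ maps a neighborhood of $x'$ into $O^\lambda$ and we use \eqref{free}. Otherwise $x'\in W'$ and $(x',t)\in\N_s$. The coordinate $t$ is inner, so all but at most $k$ coordinates of $x'$ lie within $\lambda/10$ of $\lambda\zet$. These coordinates are inner for the first grid. By Lemma \ref{squeeze} (ii) the corresponding components of $\Lambda_0$ are constant near $x'$. This proves \eqref{rank}.

Fix a semialgebraic $\mu_0:\er\to[0,1]$ which vanishes exactly on $[-\frac14,\frac14]$ and equals $1$ outside $[-\frac12,\frac12]$. With $\mu(t)=\mu_0(t/\lambda)$ set
$$
\Delta(x',t)=(\Delta_{\mu(t)}(x'),t),\qquad\Lambda(x',t)=(\Lambda_{\mu(t)}(x'),t).
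$$
Then $E\Delta=E$ by \eqref{free} and (E1), and $|D\Lambda|+\lambda|D^2\Lambda|\leq C$.

\step{3}{The estimate of the second derivative}
In this step $C$ is independent of $\lambda$ and $\delta$. The map $\Lambda S_\delta$ is the identity outside the $C\lambda$-neighborhood of $W$. For small $\lambda$, a point of $M$ in this neighborhood has $x'\in O$, and so it lies within $C\lambda$ of $\Gamma\times\{0\}$. The set $\Gamma\times\{0\}$ has codimension at least two, so such points are covered by $C\lambda^{2-n}$ cubes of the grid. The map $GE\Lambda$ has bounded first derivatives there, and its second derivatives are at most $C/\lambda$. By \eqref{percube} each cube contributes at most $C\lambda^{n-q}$, whence
\begin{equation}\label{cost}
\|GE\Lambda S_\delta-GE\|_M^q\leq C\lambda^{2-q}.
\end{equation}
We fix $\lambda$ so small that the right-hand side is less than $(\eta/2)^q$, that $|E\Lambda-E|<\eta/2$ on $X^+$, and that $\sqrt n\lambda<\min\{1,\eta/4\}$.

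\step{4}{Definition of $E'$}
Put $E'=RE_\nu\Delta\Lambda$, where $R$ is a rotation in the variables $x'$. As $E_\nu\to E$ and $R\to\id$, we have $E'\to E\Delta\Lambda=E\Lambda$ in $C^2_{\loc}$. Since $S_\delta$ is tame, \eqref{cost} and \eqref{weight} give (i) when $E_\nu$ is close to $E$ and $R$ is close to the identity. We also get (ii), because $RE_\nu$ is injective and $|\Delta\Lambda-\id|<\eta/2$.

The pair $(E',M_1)$ is admissible with width $\tau'$. Indeed, (E1) is clear, (E3) follows from \eqref{rank}, and for (E2) we replace $\mu$ by $\nu'+(1-\nu')\mu$ and let $\nu'\to0$.

Fix $\nu$. By \eqref{rank}, the set $E_\nu\Delta\Lambda(M_1)\cap\{|t|\leq\tau'\}$ lies in $Y\times\er$ for a semialgebraic set $Y\subset\er^{n-1}$ of dimension at most $k$. The directions of the secants of $Y$ form a set of dimension at most $2k\leq n-4$ in the sphere $\mathbb S^{n-2}$. So we can choose $R$ arbitrarily close to the identity such that no secant of $R(Y)$ is parallel to $e_z$. This is (iii).
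\end{proof}

We can now state the inductive step. A \emph{shear} is a map $H(x)=x+w(p(x))e_z$.

\begin{prop}\label{induction}
Let $q<2$, let $(E,M)$ be admissible and let $|b\circ p-\omega|<\epsilon$ on $E(M)$. Let $A$ be a diffeomorphism of $\rn$ and $\eta>0$. There are an admissible pair $(E',M')$, a function $b'$, a number $0<\epsilon'<\eta$, a sense-preserving diffeomorphism $T$, a shear $H$ and a tame family $P_\delta$ concentrating $X$ on $M'$ such that for all small $\delta$
\begin{enumerate}[(i)]
\item $|b'\circ p-\omega|<\epsilon'$ on $E'(M')$,
\item $\|ATHV_{b'}E'P_\delta-AV_bE\|_M<\eta$,
\item $|T-\id|<\eta$ and $|H-\id|\leq\epsilon$ on $\rn$, and $|E'P_\delta-E|<\eta$ on $X$,
\item if $x,\tilde x\in X$ and $|E'P_\delta(x)-E'P_\delta(\tilde x)|\leq3\epsilon'$, then $|x-\tilde x|<\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
\step{1}{The interface}
Choose $\epsilon_0<\epsilon$ and a compact neighborhood $M^+\subset X^+$ of $M$ such that $|b\circ p-\omega|<\epsilon_0$ on $E(M^+)$. Apply Lemma \ref{interface} with $G=AV_b$ and with a small $\eta_1<\frac12$ in place of $\eta$. We take $\eta_1$ so small that $M^+$ contains the $2\eta_1$-neighborhood of $M$, that
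\begin{equation}\label{room}
|b\circ p-\omega|<\epsilon_0\quad\text{on }E'(M^+),
\end{equation}
and that $(5+2L)\eta_1<\eta$, where $L$ is the Lipschitz constant of $E$ on $X^+$. By Lemma \ref{interface} (ii) and compactness there is $0<\epsilon'<\min\{\eta,\epsilon-\epsilon_0\}$ such that
\begin{equation}\label{fibers}
x,\tilde x\in X^+,\ |E'(x)-E'(\tilde x)|\leq3\epsilon'\quad\Longrightarrow\quad|x-\tilde x|<\eta_1 .
\end{equation}

Call a compact set \emph{flat} if the oscillation of $\omega$ on its intersection with each line parallel to $e_z$ is less than $\epsilon'$. If compact sets decrease to a set on which $p$ is injective, then they are eventually flat. Let $M_2$ be the closed $\gamma$-neighborhood of $M_1$. By Lemma \ref{interface} (iii) we can fix $0<\gamma<\eta_1$ such that $(E',M_2)$ is admissible and $E'(M_2)\cap\{|t|\leq\tau'+2\gamma\}$ is flat.

\step{2}{Squeezing away from the interface}
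Consider a rotated grid. The difference of two points of its $(m-1)$-skeleton lies in a subspace spanned by one lattice vector and $2m-2$ axes. There are countably many such subspaces, and they are proper because $2m-1<n$. So we can fix a rotation for which none of them contains $e_z$. Then $p$ is injective on the skeleton, whatever the side $r$ of the grid.

Let $W=E'(M_2)\cap\{|t|\geq\tau'+2\gamma\}$. Given $r$, choose $s$ such that $W\cap\N_s$ is flat, and let $\Sigma_\delta$ be given by Lemma \ref{squeeze} with $j=m$. For small $r$ these maps are the identity on $\{|t|\leq\tau'+\gamma\}$. Both $V_b$ and $E'$ are diffeomorphisms of $\{|t|>\tau'\}$. On this set we define
$$
T=V_b\Sigma_{\delta_0}V_b^{-1},\qquad\tilde S_\delta=(E')^{-1}\Sigma_\delta^{-1}E',
$$
and we extend both by the identity. Fix $r$ so small that $|T-\id|<\gamma$ and $|\tilde S_\delta-\id|<\gamma$ for all $\delta_0$ and $\delta$. The family $P_\delta=\tilde S_\delta S_\delta$ is tame and $|P_\delta-\id|<2\eta_1$. With \eqref{fibers} this gives (iv), and also the claims about $T$ and $E'P_\delta$ in (iii).

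Put
$$
M'=M_2\cap(E')^{-1}\bigl(\{|t|\leq\tau'+2\gamma\}\cup\N_s\bigr).
$$
The pair $(E',M')$ is admissible. The set $E'(M')$ is flat, since $t$ is constant on lines parallel to $e_z$. Let $x\in P_\delta(X)\setminus M'$. If $x\notin M_2$, then $\tilde S_\delta^{-1}(x)\in S_\delta(X)\setminus M_1$, where $\kappa_{S_\delta}$ is uniformly small. If $x\in M_2$, then $E'(x)\in W\setminus\N_s$, so $\kappa_{\tilde S_\delta}(x)$ is uniformly small. By \eqref{product}, $P_\delta$ concentrates $X$ on $M'$.

We have $TV_b=V_b\Sigma_{\delta_0}$ and $E'S_\delta=\Sigma_\delta E'P_\delta$ on $\rn$. Therefore
$$
ATV_bE'P_\delta-GE'S_\delta=(G\Sigma_{\delta_0}E'-G\Sigma_\delta E')\circ P_\delta .
$$
Since $\Sigma_\delta\to\Sigma_0$ in $C^2$ and $P_\delta$ is tame, we can fix $\delta_0$ such that this difference has $\|\cdot\|_M<\eta_1$ for all $\delta\leq\delta_0$. Together with Lemma \ref{interface} (i) we obtain
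\begin{equation}\label{almost}
\|ATV_bE'P_\delta-AV_bE\|_M<2\eta_1 .
\end{equation}

\step{3}{The shear}
By flatness and compactness, each point of $p(E'(M'))$ has a neighborhood over which $\omega|_{E'(M')}$ differs from a constant by less than $\epsilon'$. A partition of unity gives a smooth $b'$ satisfying (i). Choose a smooth $\beta:\er\to[-\epsilon,\epsilon]$ with $\beta(u)=u$ for $|u|\leq\epsilon_0+\epsilon'$ and put
$$
H(x)=x+\beta\bigl((b-b')(p(x))\bigr)e_z .
$$
Then $|H-\id|\leq\epsilon$. By (i) and \eqref{room}, $HV_{b'}=V_b$ in a neighborhood of $E'(M'\cap M^+)$. So the map $\Psi=ATHV_{b'}E'-ATV_bE'$, which does not depend on $\delta$, vanishes near $M'\cap M^+$. As $P_\delta(M)\subset M^+$, \eqref{weight} gives
$$
\|\Psi\circ P_\delta\|_M^q\leq C\int_{P_\delta(M)\setminus M'}\mathcal D\Psi\cdot\kappa_{P_\delta}\to0 .
$$
With \eqref{almost} this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
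Let $\Omega=(-1,1)^n$. At stage $j$ we have a diffeomorphism $A_j$, an admissible pair $(E_j,M_j)$, a function $b_j$ with $|b_j\circ p-\omega|<\epsilon_j$ on $E_j(M_j)$, and a tame family $B_{j,\delta}$ concentrating $\overline\Omega$ on $M_j$. For $x\in\overline\Omega$ we put
\begin{gather*}
f_{j,\delta}=A_jE_jB_{j,\delta},\qquad g_{j,\delta}=A_jV_{b_j}E_jB_{j,\delta},\\
Z_{j,\delta}(x)=A_j\bigl(\{E_jB_{j,\delta}(x)+ue_z:|u|\leq\epsilon_j\}\bigr).
\end{gather*}
The maps $f_{j,\delta}$ will converge uniformly and the maps $g_{j,\delta}$ in $W^{2,q}$. The arc $Z_{j,\delta}(x)$ contains $f_{j,\delta}(x)$. It contains $g_{j,\delta}(x)$ as well if $B_{j,\delta}(x)\in M_j$. The parameter $\delta=\delta_j$ is fixed only after the data of the next stage have been found, and we then drop it from the notation.

We start with $A_0=B_{0,\delta}=\id$, $M_0=\overline\Omega$, $b_0=0$, a large $\epsilon_0$ and $E_0(x',t)=(\mu_0(t)x',t)$, where $\mu_0$ is as in the proof of Lemma \ref{interface}. Then $J_{g_0}=t\mu_0(t)^{n-1}$ takes both signs.

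\step{1}{Passing to the next stage}
Let $\gamma_j>0$ be given. Take a cube $X$ containing $M_j$ and all the sets $B_{j,\delta}(\overline\Omega)$, and apply Proposition \ref{induction} to the data of stage $j$ with a small $\eta$. Use $E'$, $M'$, $b'$, $\epsilon'$ as the data of stage $j+1$ and set
$$
A_{j+1}=A_jTH,\qquad B_{j+1,\delta}=P_\delta B_{j,\delta_j}.
$$
This family is tame and concentrates $\overline\Omega$ on $M_{j+1}$. We claim that $\eta$, and then $\delta_j$, can be chosen so that for all small $\delta$ and all $x,\tilde x\in\overline\Omega$
\begin{enumerate}[(a)]
\item $\|g_{j+1,\delta}-g_j\|_\Omega<\gamma_j$,
\item $Z_{j+1,\delta}(x)$ has diameter less than $\gamma_j$ and lies in the $\gamma_j$-neighborhood of $Z_j(x)$,
\item $\dist(Z_{j+1,\delta}(x),Z_{j+1,\delta}(\tilde x))\geq\rho_{j+1}$ if $|x-\tilde x|\geq2^{-j}$, where $\rho_{j+1}>0$ is independent of $\delta$,
\item $|\{x\in\Omega:B_j(x)\notin M_j\}|<2^{-j}$.
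\end{enumerate}

For (a) write the difference as $\Psi_\delta\circ B_{j,\delta_j}$, where $\Psi_\delta$ is the map in Proposition \ref{induction} (ii). Since $P_\delta$ is tame, $\|\Psi_\delta\|_X\leq K$ with $K$ independent of $\delta$ and $\delta_j$. By \eqref{weight},
$$
\|\Psi_\delta\circ B_{j,\delta_j}\|_\Omega^q\leq C\eta^q\sup_{\delta'}\|\kappa_{B_{j,\delta'}}\|_\infty+CK^q\sup_{B_{j,\delta_j}(\overline\Omega)\setminus M_j}\kappa_{B_{j,\delta_j}} .
$$
The first term is small by the choice of $\eta$ and the second by the choice of $\delta_j$. The second inequality in \eqref{weight} gives (d) for small $\delta_j$.

The shear $H$ translates each line parallel to $e_z$ along itself by at most $\epsilon_j$. So by Proposition \ref{induction} (iii) the set $A_j^{-1}(Z_{j+1,\delta}(x))$ has diameter at most $4\eta$ and lies within $3\eta$ of the segment $A_j^{-1}(Z_j(x))$. Since $A_j$ is Lipschitz on bounded sets, (b) holds for small $\eta$.

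Finally, the inverses of the maps $B_{j,\delta'}$ are uniformly Lipschitz. So for small $\eta$ the condition $|x-\tilde x|\geq2^{-j}$ implies $|B_j(x)-B_j(\tilde x)|\geq\eta$. By Proposition \ref{induction} (iv), the segments which define $Z_{j+1,\delta}(x)$ and $Z_{j+1,\delta}(\tilde x)$ are then at least $\epsilon_{j+1}$ apart. They lie in a bounded set independent of $\delta$ and $A_{j+1}$ is a diffeomorphism, which gives (c).

\step{2}{The limit}
We choose $\gamma_{j+1}<\min\{\gamma_j/2,\rho_{j+1}/6\}$, and we take $\delta_{j+1}$ small enough for (a)--(c). By (b), for $i\geq j$ the point $f_i(x)$ lies within $2\gamma_j$ of $Z_j(x)$. The diameters of the arcs tend to zero uniformly. Hence $f_j$ converges uniformly to a continuous map $f$, and
$$
\dist(f(x),Z_j(x))\leq2\gamma_j<\rho_j/3\qquad\text{for }j\geq1.
$$
By (c), $f$ is injective.

By (a) the maps $g_j$ converge in $W^{2,q}(\Omega,\rn)$. By (d), for a.e. $x$ we have $g_j(x)\in Z_j(x)$ for all large $j$, so their limit is $f$. Thus $f\in W^{2,q}$ and $\|f-g_0\|_\Omega\leq2\gamma_0$. If $\gamma_0$ is small, then $J_f$ is close to $J_{g_0}$ in measure, and it takes both signs on sets of positive measure.

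The last claim follows as in \cite{HV}. If diffeomorphisms converged to $f$ in $W^{1,1}_{\loc}$, then along a subsequence their Jacobians would have one common sign and converge a.e. to $J_f$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
We repeat the construction with $\omega(x)=2z$, so that
$$
V_b(x)=(y,\,b(y,t)-z,\,t)
$$
is a sense-reversing diffeomorphism of $\rn$. There is now no interface. We take $E=E'=\id$ throughout and allow $M$ to be any compact set. In the proof of Proposition \ref{induction} we omit Lemma \ref{interface} and put
$$
S_\delta=\id,\qquad W=X^+,\qquad M'=X^+\cap\N_s,
$$
with $T=V_b\Sigma_{\delta_0}V_b^{-1}$ and $P_\delta=\Sigma_\delta^{-1}$ on all of $\rn$. Then \eqref{fibers} holds as soon as $3\epsilon'<\eta_1$. The rest of that proof, and the iteration, are unchanged and use only $2q<m$.

We obtain a homeomorphism $f\in W^{2,q}(\Omega,\rn)$. It is a uniform limit of the sense-preserving diffeomorphisms $f_j=A_jB_j$, so it is sense-preserving. The maps $g_{j,\delta}$ are sense-reversing diffeomorphisms. By tameness, $|(Dg_{j,\delta})^{-1}|\leq L_j$ on $\Omega$ with $L_j$ independent of $\delta$. We may therefore require in addition that $\gamma_j<2^{-j}/L_j$. Since $\|f-g_j\|_\Omega\leq2\gamma_j$, we have $|Df-Dg_j|<1/L_j$ outside a set of measure at most $2^{(1-j)q}$. Wherever this inequality holds, $J_f$ has the same sign as $J_{g_j}$. Letting $j\to\infty$ we conclude that $J_f<0$ a.e.
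\end{proof}

\end{document}
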